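# A short proof of the Betti number bounds for tropical varieties of given degree

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Betti numbers are taken over an arbitrary fixed field. Let $B_j(m,k,d)$ be the supremum of $b_j(X)$ over all tropical subvarieties $X\subset\mathbb{TP}^{m+k}$ of dimension $m$ and degree $d$. For hypersurfaces it is classical that $B_m(m,1,d)=\binom{d-1}{m+1}$; see [Mi]. Bertrand, Brugallé and López de Medrano proved the following.

**Theorem A** ([BBL, Theorems 1.3 and 1.5]). *Let $m,k,d$ be positive integers.*

1. *$B_j(m,k,d)$ is finite for every $j$.*
2. *Some tropical linear space of dimension $m+1$ in $\mathbb{TP}^{m+k}$ contains a tropical variety $X$ of dimension $m$ and degree $d$ with $b_m(X)\ge k\binom{d-1}{m+1}$. In particular, $B_m(m,k,d)\ge k\,B_m(m,1,d)$.*

For curves, finiteness is due to Yu [Yu]. To my knowledge, [BBL] contains the only previous proof of Theorem A and the best previous lower bound.

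The proof of (2) in [BBL] builds two families of plane curves by induction on $d$ and glues them by induction on $k$. It then raises the dimension by induction on $m$, using floor composition, birational tropical modifications, and degrees and recession maps of rational functions. The proof of (1) bounds the set of facet directions, chooses projections generic for that set, and inducts on $m$ by turning skeleta into tropical varieties through stable self-intersection.

**What is new.** We prove Theorem A without these inductions or constructions.

* For (2), we take $d$ times one explicit linear space and alter it in $k$ small balls, using one explicit polynomial (§3).
* For (1), we show that $X$ is a union of cells of a hyperplane arrangement of bounded size, read off from its coordinate projections (§4).

The same local alteration also gives a new bound (§5).

**Theorem B.** *Theorem A(2) remains true with the factor $k$ replaced by $\frac1{m+1}\binom{m+k}{m}$.*

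This factor exceeds $k$ whenever $m\ge2$ and $k\ge3$, and for fixed $m$ it has order $k^m$.

We also recover [BBL, Theorem 1.1] on planar curves. We do not treat the separate results of [BBL] on the genus bound in $\mathbb R^3$ and on Hodge numbers of surfaces.

**Sources of the ideas.** The alteration is suggested by the genus 2 cubic in [BBL, Figure 2]. Projecting to hypersurfaces goes back to Bieri and Groves [BG] and is also used in [BBL]. Arrangements are used to bound Betti numbers of tropical prevarieties in [DG].

## 2. Conventions and standard facts

We use the definitions of [BBL]. A *tropical variety* in $\mathbb R^n$ is a finite, pure-dimensional, balanced polyhedral complex with rational slopes and positive integer weights. Put $r_0=(1,\dots,1)$ and $r_i=-e_i$ for $1\le i\le n$. Let $\Lambda_k$ be the fan whose facets are spanned by $k$ of these vectors, all with weight 1.

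The *degree* of a variety $X$ of codimension $k$ is the stable intersection number $X\cdot\Lambda_k$. A *tropical linear space* is a tropical variety of degree 1; this agrees with the definition by valuated matroids [Fi, §6].

The strata of $\mathbb{TP}^n$ are the real vector spaces obtained by prescribing which homogeneous coordinates equal $-\infty$. A tropical variety in $\mathbb{TP}^n$ is a union of closures of tropical varieties in the strata, and its degree is the sum of their degrees.

We use the following foundational facts.

**(F1)** Stable intersection multiplicities of tropical varieties are local and nonnegative, and their sum is invariant under translation. For a coordinate projection $\pi$, the push-forward $\pi_*X$ is a tropical variety, possibly empty. Its support is the union of the images of the facets on which $\pi$ is injective. For $Y$ of complementary dimension, $\pi_*X\cdot Y=X\cdot\pi^{-1}(Y)$. See [AR] and [MS, §3.6].

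**(F2)** The tropical varieties of codimension one in $\mathbb R^n$ are exactly the weighted corner loci $V(f)$ of tropical Laurent polynomials $f$ [MS, §3.3].

**(F3)** Let $K$ be an algebraically closed non-Archimedean field for which $\nu=\log|\cdot|$ maps $K^*$ onto $\mathbb R$. Let $W\subset K^n$ be an affine subspace meeting $(K^*)^n$. Then $\operatorname{Trop}W=\nu(W\cap(K^*)^n)$, with all weights 1, is a tropical linear space of dimension $\dim W$ [MS, §3.6 and Chapter 4].

**(F4)** Finitely many polyhedra with rational slopes in the strata of $\mathbb{TP}^n$, together with their closures, can be triangulated simultaneously, and taking closures preserves dimension. Indeed, $x\mapsto(e^{x_i}/\sum_je^{x_j})_i$ identifies $\mathbb{TP}^n$ with a simplex and makes these sets semialgebraic, so [BCR, §§2.8 and 9.2] applies.

## 3. The lower bound

For $y\in\mathbb R^{m+1}$ put $y_0=0$, and let $\|y\|$ be the sup norm. Let $h(y)=\max(y_0,\dots,y_{m+1})$, and let $H=V(h)$ be the standard tropical hyperplane.

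Let $M\subset L\subset\mathbb R^{m+k}$ be tropical linear spaces of dimensions $m$ and $m+1$. Call $p\in M$ a *corner* if near $p$ the pair $(L,M)$ coincides with $(\psi(\mathbb R^{m+1}),\psi(H))$. Here $\psi$ is an integer affine map with an integer affine left inverse, and $\psi(0)=p$.

**Lemma 1.** *If $(L,M)$ has $c$ distinct corners, then $L$ contains a tropical variety $X$ of dimension $m$ and degree $d$ whose closure in $\mathbb{TP}^{m+k}$ satisfies $b_m(\overline X)\ge c\binom{d-1}{m+1}$.*

*Proof.* Let $A$ be the set of vectors $a=(a_0,\dots,a_{m+1})$ of positive integers with sum $d$. It has $\binom{d-1}{m+1}$ elements. For $\varepsilon>0$, with $|a|$ the Euclidean norm, put
$$
f(y)=\max_{a\in A\cup\{de_0,\dots,de_{m+1}\}}\Big(\sum_j a_jy_j+\varepsilon\,(d^2-|a|^2)\Big).
$$
The terms indexed by the $de_j$ have maximum $dh(y)$. For $a\in A$ we have
$$
dh(y)-\sum_j a_jy_j=\sum_j a_j\,(h(y)-y_j)\ \ge\ \max_j y_j-\min_j y_j\ \ge\ \|y\|.
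$$
So outside the cube $\|y\|\le\varepsilon d^2$ no term indexed by $A$ attains the maximum, and there $V(f)=dH$.

On the other hand, fix $a\in A$. At the point $y_j=2\varepsilon(a_j-a_0)$, the term indexed by $b$ equals $-\varepsilon|a-b|^2$ plus a constant independent of $b$. The term indexed by $a$ is therefore the unique largest one at that point. Hence the regions $P_a$ on which the terms $a\in A$ attain the maximum are $(m+1)$-dimensional polytopes in the cube. They have disjoint interiors, and $\partial P_a\subset V(f)$.

Choose disjoint bounded neighbourhoods of the corners as in the definition, and take $\varepsilon$ so small that each contains the corresponding image of the cube. Starting from $dM$, replace $\psi(dH)$ by $\psi(V(f))$ in each neighbourhood. Balancing is a local condition, so the result is a tropical variety $X\subset L$.

The variety $X$ agrees with $dM$ outside a compact set. Some translate of $\Lambda_k$ misses that set, so $\deg X=\deg(dM)=d$.

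The $c\binom{d-1}{m+1}$ spheres $\psi(\partial P_a)$ are linearly independent $m$-cycles in $X$. Indeed, those at different corners are disjoint, and a nonzero finite simplicial $(m+1)$-chain in $\mathbb R^{m+1}$ has nonzero boundary. By (F4), $\overline X$ is an $m$-dimensional complex, so these cycles remain independent in $H_m(\overline X)$. ∎

**Lemma 2.** *For all $m,k\ge1$ there is a pair $(L,M)$ in $\mathbb R^{m+k}$ with $k$ distinct corners.*

*Proof.* Take $K$ as in (F3) and $q\in K$ with $\nu(q)=1$. Give $K^{m+k}$ the coordinates $(t,u_2,\dots,u_m,z_1,\dots,z_k)$. Let $W$ be the $(m+1)$-dimensional affine subspace parametrised by $t,u_2,\dots,u_m,s\in K$ through
$$
z_l=t+q^{l}s+q^{2l}\qquad(1\le l\le k).\tag{$*$}
$$
Let $W'\subset W$ be the hyperplane $s=u_2+\dots+u_m$, which means $s=0$ if $m=1$. No coordinate vanishes identically on $W'$. So $L=\operatorname{Trop}W$ and $M=\operatorname{Trop}W'$ are tropical linear spaces of the required dimensions.

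Fix $i\in\{1,\dots,k\}$. Then $(t,u_2,\dots,u_m,z_i)$ are affine coordinates on $W$. Write
$$
\nu(t)=2i+y_1,\qquad \nu(u_j)=i+y_j,\qquad \nu(z_i)=2i+y_{m+1}.
$$
Thus $y$ is a translated coordinate projection $\mathbb R^{m+k}\to\mathbb R^{m+1}$.

Suppose $\|y\|<\frac12$. From $q^is=z_i-t-q^{2i}$ we get $\nu(q^ls)<i+l+\frac12$ for every $l$. So the strictly largest term on the right of $(*)$ is $t$ when $l<i$, and $q^{2l}$ when $l>i$. That is,
$$
\nu(z_l)=2i+y_1\quad(l<i),\qquad \nu(z_l)=2l\quad(l>i).
$$
Hence the part of $L$ over the cube $\|y\|<\frac12$ is the image of that cube under an integer affine section $\psi_i$ of the projection.

In the same coordinates, $W'$ has the equation
$$
q^{2i}+t+q^iu_2+\dots+q^iu_m-z_i=0.
$$
The values of $\nu$ on its terms are $2i+y_0,\dots,2i+y_{m+1}$. A solution with these values exists exactly when their maximum is attained at least twice, that is, when $y\in H$. So $\psi_i(0)$ is a corner. Its first coordinate is $2i$, so these $k$ corners are distinct. ∎

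Lemmas 1 and 2 prove Theorem A(2), with $\overline X\subset\overline L$.

**Remark.** For $m=1$, the line $M$ is a tree. We have replaced $k$ of its tripods by connected plane graphs, each with three legs and $\binom{d-1}2$ bounded faces. So $X$ is a planar curve in $\mathbb R^{k+1}$ of genus exactly $k\binom{d-1}2$. This is [BBL, Theorem 1.1].

## 4. Finiteness

**Lemma 3.** *A tropical variety $X\subset\mathbb R^n$ of dimension $m$ and degree at most $d$ is a union of closed cells of an arrangement of at most $\binom n{m+1}(d+1)^{2m+2}$ affine hyperplanes with rational slopes.*

*Proof.* For each set $I$ of $m+1$ coordinates, let $\pi_I:\mathbb R^n\to\mathbb R^I$ be the projection. By (F1) and (F2), we can write $\pi_{I*}X=V(f_I)$, with $f_I$ constant if the push-forward is empty.

*Each $f_I$ has at most $(d+1)^{m+1}$ terms.* Let $i\in I$, and let $\ell\subset\mathbb R^I$ be a generic line parallel to $e_i$. The difference between the largest and smallest exponents of $x_i$ in $f_I$ is the total change of slope of $f_I$ along $\ell$. This equals $V(f_I)\cdot\ell=X\cdot E$, where $E=\pi_I^{-1}(\ell)$.

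The space $E$ is parallel to a coordinate subspace whose negative orthant is a facet of $\Lambda_{n-m}$. Translate $\Lambda_{n-m}$ so that this facet lies in $E$ and contains the finite set $X\cap E$ in its relative interior. Then (F1) gives $X\cdot E\le X\cdot\Lambda_{n-m}\le d$. So each exponent takes at most $d+1$ values, as required.

Let $\mathcal A$ consist of all hyperplanes in $\mathbb R^n$ on which two terms of some $f_I\circ\pi_I$ agree. Its size satisfies the stated bound.

*$X$ lies in the $m$-skeleton of $\mathcal A$.* Let $F$ be a facet of $X$, and choose a set $J$ of $m$ coordinates onto which $F$ projects injectively. For each $i\notin J$, the image $\pi_{J\cup\{i\}}(F)$ is an $m$-dimensional polyhedron in $V(f_{J\cup\{i\}})$. Its affine hull is therefore a hyperplane on which two terms agree. This hyperplane expresses $x_i$ as an affine function of the coordinates in $J$. The resulting $n-m$ members of $\mathcal A$ cut out the affine hull of $F$.

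*$X$ contains every open $m$-cell $C$ of $\mathcal A$ that it meets.* The cell $C$ is open in the $m$-skeleton. If $X\cap C$ were a nonempty proper subset of $C$, its boundary in $C$ would have dimension $m-1$. At a generic point of that boundary, an $(m-1)$-face of $X$ would be adjacent to only one facet. This contradicts balancing.

Since $X$ has pure dimension $m$, it is the union of the closures of these cells. ∎

*Proof of Theorem A(1).* It remains to account for the points at infinity. Put $n=m+k$, and let "bounded" mean bounded in terms of $n$ and $d$. Let $X\subset\mathbb{TP}^n$ have dimension $m$ and degree $d$. By Lemma 3, applied in each stratum, $X$ is the union of the closures of boundedly many polyhedra $P$, each given by boundedly many linear inequalities.

The intersection of $\overline P$ with a stratum is either empty or the linear projection of $P$ to that stratum [OR, Lemma 3.9]. By Fourier–Motzkin elimination, it too is given by boundedly many inequalities. Cutting each stratum by all the corresponding hyperplanes partitions $X$ into a bounded number $N$ of relatively open convex cells.

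Order the cells first by the dimension of their stratum and then by their own dimension. The union $X_r$ of the first $r$ cells is compact. The pair $(X_r,X_{r-1})$ is triangulable by (F4), and $X_r/X_{r-1}$ is the one-point compactification of an open cell, hence a sphere. So each cell raises the sum of the Betti numbers by at most one, and $\sum_jb_j(X)\le N$. ∎

This completes the proof of Theorem A.

## 5. More corners: proof of Theorem B

Put $n=m+k$. Following Graham and Sloane [GS], sort the $(m+1)$-subsets of $\{0,\dots,n\}$ by their sum modulo $n+1$, and let $\mathcal C$ be a largest class. No two members of $\mathcal C$ share $m$ elements, and
$$
|\mathcal C|\ge\frac1{n+1}\binom{n+1}{m+1}=\frac1{m+1}\binom{m+k}m .
$$
Such families define sparse paving matroids, and are a known source of tropical linear spaces; see [JS]. By Lemma 1, it suffices to find a pair with $|\mathcal C|$ corners.

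Let $L=\Lambda_{m+1}$. For $S\in\mathcal C$, consider the facet $\sigma_S=\{\sum_{i\in S}s_ir_i: s_i\ge0\}$, whose generators are part of a lattice basis. On $\sigma_S$ put
$$
\varphi_S=\max\big(-1,\ \max_{i\in S}(-s_i)\big).
$$
This function vanishes on $\partial\sigma_S$, so it extends by zero to a bounded tropical rational function on $L$.

In the interior of $\sigma_S$, the divisor of $\varphi_S$ is $H$ in the coordinates $y_i=1-s_i$. Each $m$-face of $\sigma_S$ has weight $-1$ in this divisor, because $\varphi_S$ leaves that face with slope $-1$ into $\sigma_S$ and vanishes on the other adjacent cones. The divisor has no other support. Set
$$
M=\Lambda_m+\sum_{S\in\mathcal C}\operatorname{div}_L(\varphi_S).
$$
Each facet of $\Lambda_m$ lies in at most one $\sigma_S$, so $M$ has no negative weights and is a tropical variety in $L$.

The divisor of a bounded rational function has intersection number zero with every cycle of complementary dimension [AHR, Proposition 3.2(d),(e)]. Hence $\deg M=\deg\Lambda_m=1$. The points $\sum_{i\in S}r_i$, for $S\in\mathcal C$, are distinct corners of $(L,M)$. ∎
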